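# An approximation scheme with a nearly optimal exponent for mutual-information feature selection by quantum annealer

Claude

*Autonomous unpublished manuscript*

**Abstract**

Quantum annealing (QA) has been used to rank survey variables related to depression before and after the COVID-19 pandemic. The method minimizes a Hamiltonian with mutual-information couplings for every subset size and counts how often each variable is selected. Its support has been empirical, and the best general approximation schemes that apply to it take quasi-polynomial time. In this study, we prove that the Hamiltonian has a classical polynomial-time additive approximation scheme. For any dataset with $p$ variables of at most $q$ categories, $k$ variables with energy within $\varepsilon k^2$ of the ground state can be found in time $p^{O(q^2\log q/\varepsilon^2)}$, up to a polynomial factor in the sample size. We also give a polynomial-time scheme for the best ranking over all list lengths at once. Appearance counts can miss this ranking by a constant even with an ideal annealer. Finally, we prove that the power $\varepsilon^{-2}$ cannot be lowered, classically or quantumly, under a hypothesis on 3-SAT. The results are theoretical, and no experiments are reported.

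**Introduction**

Surveys on mental health during the COVID-19 pandemic contain many overlapping questions, and researchers need short lists of relevant, non-redundant variables. Choi et al. [1] obtained such lists from 751 college students with a D-Wave annealer. They used mutual information (MI) as the coupling between variables and conditional mutual information (CMI) as the diagonal term. They solved the problem for $k=1,\dots,161$ and ranked the variables by their appearance counts. Their lists predicted depression better than lists from linear regression. However, no guarantee was given for the subsets or the ranking.

Related quadratic criteria include minimum-redundancy maximum-relevance (mRMR) [2], joint mutual information (JMI) [3] and a global CMI criterion [4]. Criteria of this kind are common in quantum feature selection [5,6]. Classical solvers use spectral, semidefinite or low-rank relaxations [4,7,8], or exact integer programming [9]. None of these is known to reach every prescribed accuracy in polynomial time.

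Arbitrary accuracy is available from general methods for quadratic optimization. These cover the convex hull of the columns of the coupling matrix and solve a convex program for each point of the cover [10-12]. For bounded couplings they take time $p^{O(\log p/\varepsilon^2)}$, and there is a conditional quasi-polynomial lower bound [13]. Smaller covers are known for matrices of small approximate rank, VC dimension or factorization norm, and for positive semidefinite matrices [10,14]. MI matrices, however, need not be positive semidefinite [15].

In this study, we show that MI matrices of categorical data always have covers of polynomial size. We use this fact to optimize subsets and entire rankings, and we determine the optimal power of $1/\varepsilon$ for subsets. To our knowledge, this is the first polynomial-time approximation scheme for these criteria on arbitrary categorical data.

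**Results**

*The selection problem.* A dataset has $n$ rows, variables $X_1,\dots,X_p$ with at most $q\ge2$ categories each, and a discrete dependent variable $Y$. Probabilities refer to a uniformly chosen row, and logarithms are natural. Put $\Lambda=\log q$, $M_{ij}=I(X_i;X_j)$ and $M'_{ij}=I(X_i;X_j\mid Y)$. Let $A=\alpha M+\beta M'$ with $|\alpha|+|\beta|\le1$, so that $|A_{ij}|\le\Lambda$. For a set $S$ of $k$ variables, define

$$E(S)=\sum_{i<j\in S}A_{ij}-\sum_{i\in S}(b_i+kc_i),\qquad e(S)=\frac{E(S)}{k^2},\qquad e_k^*=\min_{|S|=k}e(S), \tag{1}$$

where $|b_i|,|c_i|\le\Lambda$. Table 1 lists special cases. Its last two rows follow from $I(X_i;Y\mid X_j)=I(X_i;Y)-M_{ij}+M'_{ij}$.

Table 1. Criteria of the form (1), up to scaling.

| Criterion | $(\alpha,\beta)$ | $b_i$ | $c_i$ |
|---|---|---|---|
| Choi et al. [1] | $(1,0)$ | CMI term of $X_i$ | $0$ |
| mRMR [2] | $(1,0)$ | $-H(X_i)/2$ | $I(X_i;Y)/2$ |
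| JMI [3] | $(1/2,-1/2)$ | $-I(X_i;Y)/2$ | $I(X_i;Y)/2$ |
| Global CMI [4] | $(1/2,-1/2)$ | $0$ | $I(X_i;Y)/4$ |

*Near-ground states in polynomial time.* The first result requires no assumption on the distribution of the data. Throughout, $0<\varepsilon\le1$.

**Theorem 1.** For every $k$, a deterministic algorithm finds a set $S$ of size $k$ with $e(S)\le e_k^*+\varepsilon$ in time $p^{O(q^2\log q/\varepsilon^2)}\,\mathrm{poly}(n)$.

*Near-optimal rankings.* Let $P_k$ be the top $k$ variables of a ranking, and call $\max_k\,(e(P_k)-e_k^*)$ its *regret*. Ground states need not be nested, so a ranking with zero regret may not exist.

**Theorem 2.** A randomized algorithm with running time $p^{O(q^2\log^5q/\varepsilon^4)}\,\mathrm{poly}(n)$ achieves either of the following with probability at least $2/3$.

(a) Given numbers $\tau_1,\dots,\tau_p$ such that some ranking has $e(P_k)\le\tau_k$ for all $k$, it finds a ranking with $e(P_k)\le\tau_k+\varepsilon$ for all $k$.

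(b) It finds a ranking whose regret is within $\varepsilon$ of the smallest possible regret.

Counting appearances has no such guarantee, even if the annealer never errs.

**Proposition 1.** For the Hamiltonian of [1], there are arbitrarily large binary datasets that have a ranking of zero regret, together with exact ground states whose appearance counts give regret at least $(\log2)/4$.

*Limits for classical and quantum solvers.* We use the following bounded-error form of the hypothesis SH [16]. The Exponential Time Hypothesis is not needed.

**Hypothesis.** For no $\delta>0$ can a bounded-error randomized algorithm decide 3-SAT with $N_c$ clauses in time $2^{O(N_c^{1-\delta})}$. The *quantum form* asserts the same for quantum algorithms.

**Theorem 3.** Consider the problem of Theorem 1 with $A=M$ and $b=c=0$, which is the Hamiltonian of [1] with a constant dependent variable.

(a) Under the Hypothesis, for every $\delta\in(0,1)$ there is a constant $q$ for which no bounded-error randomized algorithm solves the problem in time $(np)^{O(\varepsilon^{-2+\delta})}$. Under the quantum form, no quantum algorithm does so.

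(b) Unless FPT = W[1], no deterministic algorithm solves it in time $g(\varepsilon)\,\mathrm{poly}(n,p)$ for a computable function $g$, even when $q=2$.

**Methods**

*Study design.* The argument has four steps. We construct a small cover, use it to select subsets, join the solutions for different sizes into a ranking, and prove the lower bounds. The algorithms are described in exact arithmetic. Replacing the coefficients by rational approximations changes each normalized estimate by a constant times the precision, which is absorbed by rescaling $\varepsilon$.

*A small cover for MI matrices.* We use a series for entropy that underlies Zhang's estimator [17]. It expresses MI through small samples of rows, on which only a few variables can be told apart.

**Lemma 1.** Let $\mu$ be a probability vector on the variables, and let $\hat\mu$ be the empirical distribution of $m$ independent draws from $\mu$. Then

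$$\mathbb E\,\|A(\hat\mu-\mu)\|_\infty\le 8q\sqrt{\Lambda/m}.$$

*Proof.* The matrix $M'$ is a convex combination of the MI matrices of the subtables on which $Y$ is constant. By the triangle inequality, it suffices to treat $A=M$.

Let $R$ be a list of $d$ independent uniform rows. For a variable $Z$, let $\nu_R(Z)$ be the number of values that $Z$ takes exactly once on $R$. If $Z$ has probabilities $\pi_z$, then $\mathbb E\,\nu_R(Z)=d\sum_z\pi_z(1-\pi_z)^{d-1}$. Expanding $-\log\pi_z$ in powers of $1-\pi_z$ gives

$$H(Z)=\sum_{d\ge2}\frac{\mathbb E_{|R|=d}\,\nu_R(Z)}{d(d-1)}.$$

Put $F^R_{ij}=\nu_R(X_i,X_j)-\nu_R(X_i)$. A row that is unique for $X_i$ is also unique for the pair, so $0\le F^R_{ij}\le\min(d,q^2)$. Moreover,

$$M_{ij}=H(X_j)-\sum_{d\ge2}\frac{\mathbb E_{|R|=d}\,F^R_{ij}}{d(d-1)}. \tag{2}$$

The term $H(X_j)$ cancels when (2) is summed against $\hat\mu_i-\mu_i$.

For fixed $R$, the function $i\mapsto F^R_{ij}$ depends on $j$ only through the values of $X_j$ on $R$. There are therefore at most $q^d$ such functions, however large $p$ is. Hoeffding's lemma and the maximal inequality for sub-Gaussian variables [18] give

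$$\mathbb E\max_j\Big|\sum_i(\hat\mu_i-\mu_i)F^R_{ij}\Big|\le\min(d,q^2)\sqrt{\frac{\log(2q^d)}{2m}}\le\min(d,q^2)\sqrt{\frac{d\Lambda}{m}}.$$

Insert this into (2). The claim follows from

$$\sum_{d\ge2}\frac{\min(d,q^2)\sqrt d}{d(d-1)}\le2\sum_{d\le q^2}d^{-1/2}+2q^2\sum_{d>q^2}d^{-3/2}\le8q.\qquad\blacksquare$$

For $\eta>0$, take $m=\lceil64q^2\Lambda/\eta^2\rceil$. Let $G_\eta$ be the set of averages of $m$ columns of $A$, with repetition allowed. It has at most $p^m$ elements. By Lemma 1,

$$\text{every probability vector }\mu\text{ has some }g\in G_\eta\text{ with }\|A\mu-g\|_\infty\le\eta. \tag{3}$$

*Selection of a subset (proof of Theorem 1).* We combine (3) with the cover-and-optimize method [10,14] and pipage rounding [19]. If $k<2\Lambda/\varepsilon$, enumerate all subsets. Otherwise put $\eta=\varepsilon/2$, $v_i=b_i+kc_i+A_{ii}/2$ and

$$\Phi(x)=\tfrac12x^TAx-\langle v,x\rangle.$$

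Then $\Phi(1_S)=E(S)$ whenever $|S|=k$. For each $g\in G_\eta$, solve the linear program

$$\min\ \tfrac k2\langle g,x\rangle-\langle v,x\rangle\quad\text{subject to}\quad x\in[0,1]^p,\quad\sum_ix_i=k,\quad\|Ax/k-g\|_\infty\le\eta.$$

On the feasible set, the objective differs from $\Phi$ by at most $\eta k^2/2$. By (3), a ground state is feasible for some $g$. Thus the solution $x$ with the smallest objective over all $g$ satisfies $\Phi(x)\le k^2(e_k^*+\eta)$.

Let $\Psi(x)=\Phi(x)+\Lambda\sum_ix_i(1-x_i)$. If $x$ is not integral, it has two fractional coordinates $i,j$. Along the line that increases one and decreases the other at unit speed, the second derivative of $\Psi$ is $A_{ii}+A_{jj}-2A_{ij}-4\Lambda\le0$. We can therefore move to an endpoint, making one more coordinate integral, without increasing $\Psi$. After at most $p$ moves we reach a set $S$ of size $k$ with

$$E(S)\le\Psi(x)\le\Phi(x)+\Lambda k\le k^2(e_k^*+\varepsilon).$$

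At most $p^m$ linear programs are solved. ∎

*Construction of a ranking (proof of Theorem 2).* Put $\eta=\varepsilon/(C\Lambda)$ and $K=\lceil C'/\eta^3\rceil$, where $C,C'$ are large absolute constants. If $p\le K$, enumerate all rankings. Otherwise let $f(u)=\frac12u^TAu-\langle c,u\rangle$. For $|S|=k$ and $\|u\|_1,\|u'\|_1\le3$,

$$|e(S)-f(1_S/k)|\le2\Lambda/k,\qquad|f(u)-f(u')|\le4\Lambda\|u-u'\|_1. \tag{4}$$

**Step 1: checkpoints.** Set $k_1=K$ and $k_{t+1}=\lceil(1+\eta)k_t\rceil\le(1+2\eta)k_t$. Let $k_T$ be the last checkpoint not exceeding $p$. Define

$$\tau'_t=\min\{\tau_k:\ k_t\le k<k_{t+1},\ k\le p\}+C_1\Lambda\eta.$$

By (4), the absolute constant $C_1$ can be chosen so that every ranking meeting all the thresholds satisfies $f(1_{P_{k_t}}/k_t)+\eta\le\tau'_t$.

Enumerate all ordered lists of $K$ variables that meet $\tau_1,\dots,\tau_K$, and write $P$ for the set in the current list. For $g\in G_\eta$, let $\mathcal C_t(g)$ be the polytope of $x\in[0,1]^p$ with

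$$x\ge1_P,\qquad\sum_ix_i=k_t,\qquad\|Ax/k_t-g\|_\infty\le\eta,\qquad\langle g/2-c,\,x/k_t\rangle\le\tau'_t.$$

Every $x\in\mathcal C_t(g)$ satisfies $f(x/k_t)\le\tau'_t+\eta$.

**Step 2: local consistency.** Let $W=\lceil\eta^{-2}\rceil$. Call $(g_1,\dots,g_T)$ *admissible* if every interval of at most $W$ indices admits points $x^t\in\mathcal C_t(g_t)$ that are coordinatewise nondecreasing in $t$. By (3), a ranking meeting the thresholds supplies an admissible sequence for its own initial list.

Each interval is tested by one linear program. An admissible sequence is thus a path in a layered graph whose vertices are the feasible $W$-tuples from $G_\eta$. One can be found in time $p^{O(mW)}$, by direct enumeration if $T\le W$. Fix any list and admissible sequence found in this way.

**Step 3: joining the intervals.** We average over shifted partitions, an idea related to the shifting technique [20]. For each residue $a$ modulo $W$, cut $\{1,\dots,T\}$ after every index congruent to $a$. Choose nondecreasing points $x^{t,a}\in\mathcal C_t(g_t)$ within each piece, and let $z^{t,a}=\max_{u\le t}x^{u,a}$ coordinatewise. Each earlier piece is dominated by its last point, so

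$$0\le z^{t,a}-x^{t,a}\le\sum_{u<t,\ u\equiv a}x^{u,a}.$$

Let $x^t$ and $z^t$ be the averages over $a$. Then $x^t\in\mathcal C_t(g_t)$ by convexity. The vectors $z^t\in[0,1]^p$ are nondecreasing, $z^t\ge x^t$, and

$$\|z^t-x^t\|_1\le\frac1W\sum_{u<t}k_u\le\frac{k_t}{W\eta}\le\eta k_t. \tag{5}$$

**Step 4: rounding.** Draw independent uniform $U_i\in(0,1)$ and put $Z_t=\{i:U_i\le z_i^t\}$. These sets are nested and contain $P$. The coordinates of $\xi=1_{Z_t}-z^t$ are independent and centered, with total variance at most $2k_t$. We have

$$f(1_{Z_t}/k_t)-f(z^t/k_t)=\frac{\langle Az^t/k_t-c,\ \xi\rangle}{k_t}+\frac{\xi^TA\xi}{2k_t^2}.$$

The first term has second moment at most $18\Lambda^2/k_t$. The diagonal and off-diagonal parts of the second term each have second moment $O(\Lambda^2/k_t^2)$.

By Chebyshev's inequality, except with probability $O(1/(\eta^2k_t))$, this difference is at most $\Lambda\eta$ in absolute value and $|Z_t|$ is within $\eta k_t$ of its mean. Since $\sum_t1/k_t\le2/(\eta K)$, these statements hold for all $t$ with probability at least $2/3$ when $C'$ is large.

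Output the initial list, followed by $Z_1\setminus P$, $Z_2\setminus Z_1$, and so on, and then the remaining variables. For $k_t\le k<k_{t+1}$, both $P_k$ and $Z_t$ are prefixes, and their sizes differ by at most $4\eta k_t$. By (4) and (5), $e(P_k)\le\tau_k+O(\Lambda\eta)\le\tau_k+\varepsilon$ when $C$ is large. The running time is $p^{O(K+mW)}\mathrm{poly}(n)$. This proves (a).

For (b), use Theorem 1 to compute $\hat e_k\in[e_k^*,e_k^*+\varepsilon]$ for all $k$. Run (a) with $\tau_k=\hat e_k+j\varepsilon$ for $j=0,\dots,\lceil5\Lambda/\varepsilon\rceil$, and keep the output minimizing $\max_k(e(P_k)-\hat e_k)$. The smallest $j$ for which $j\varepsilon$ is at least the optimal regret satisfies the premise of (a). Hence the retained ranking has regret at most the optimum plus $3\varepsilon$. Rescaling $\varepsilon$ completes the proof. ∎

*Appearance counts (proof of Proposition 1).* Take $m$ copies of each of two independent fair bits, with $m$ divisible by 4, and let $Y$ be the pair of bits. By symmetry, all diagonal terms are equal. The ground states are the sets split as evenly as possible between the two groups. Alternating between the groups therefore gives zero regret.

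For $k=1,\dots,2m$, choose the first $\lceil k/2\rceil$ copies of the first bit and the next $\lfloor k/2\rfloor$ copies of the second bit in cyclic order. Copy $j$ of the first bit appears $2m-2j+2$ times. Every copy of the second bit appears $m$ times. The top $k=m/2$ variables are thus all copies of the first bit. Their excess energy is

$$\Big[\binom k2-2\binom{k/2}2\Big]\log2=\frac{k^2\log2}{4}.\qquad\blacksquare$$

*The optimal exponent (proof of Theorem 3a).* We encode Max-Cut in the couplings of a dataset. The classical use of random signs to turn a Euclidean norm into a mean absolute value gives a gap of order $N^{-1/2}$ on $N$ vertices. The main task is to realize these signs as MI values over a fixed alphabet while losing only a small power of $N$.

We use the following consequence of Dinur's quasi-linear PCP theorem [21] and the linear-size reductions of Papadimitriou and Yannakakis [22]. There are constants $D,\gamma>0$ and a polynomial-time map from formulas with $N_c$ clauses to graphs with $N\le N_c\,\mathrm{polylog}\,N_c$ vertices and degrees less than $D$, together with a threshold $C_0$. Satisfiable formulas give a cut of size at least $C_0$. Unsatisfiable formulas give only cuts of size at most $C_0-\gamma N$. We may assume that $N$ is a large power of two and that $C_0$ is at most the number of edges.

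**Lemma 2.** For every $\vartheta>0$ there are $J,N_0$ with the following property. If $\chi_\ell$ are $J$-wise independent fair signs, $|z_\ell|\le2$ and $\|z\|_2^2\ge N_0$, then $\mathbb E|\sum_\ell z_\ell\chi_\ell|/\|z\|_2$ is within $\vartheta$ of $\sqrt{2/\pi}$.

*Proof.* Otherwise there is a sequence of counterexamples with $J\to\infty$ and $\|z\|_2\to\infty$. Each fixed moment of the normalized sum eventually equals its value for independent signs, which tends to the Gaussian moment. The sums therefore converge in distribution to a standard Gaussian. Their second moments equal one, so their absolute first moments converge to $\sqrt{2/\pi}$, a contradiction. ∎

**Step 1: cuts as norms.** Give each vertex $v$ slots $d=1,\dots,D$. Put its incident edges into distinct slots, and fill each remaining slot with a private half-edge. Call edges and half-edges *links*, and write $\ell(v,d)$ for the link in a slot. Choose signs $o(v,d)$ that are opposite at the two ends of each edge. For $x\in[-1,1]^N$, put

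$$z_\ell(x)=\sum_{(v,d):\ \ell(v,d)=\ell}o(v,d)\,x_v.$$

If there are $h\ge N$ half-edges, then $\|z(x)\|_2^2=4\,\mathrm{cut}(x)+h$ for $x\in\{\pm1\}^N$. Put $\zeta^2=4C_0+h\in[N,2DN]$ and $\gamma_0=\gamma/D$. The maximum of $\|z(x)\|_2$ over sign vectors is at least $\zeta$ in the satisfiable case and at most $(1-\gamma_0)\zeta$ otherwise.

Take $J$ from Lemma 2 with $\vartheta=\gamma_0/10$. Fix $\kappa=\lceil12/\delta\rceil$ and an even integer $r>2\kappa J$. Let $s$ be the least even integer with $s\ge N^{1/\kappa}$. Constants below may depend on $r$ and $D$.

Independently assign each link a uniform word $w(\ell)=((j_t,u_t))_{t=1}^r$ over the alphabet $\{1,\dots,s\}\times\{\pm1\}$. For $\rho\in\{\pm1\}^{r\times s}$, define

$$\chi_\ell(\rho)=\prod_{t=1}^ru_t\rho_{t,j_t},\qquad L_x(\rho)=\sum_\ell z_\ell(x)\chi_\ell(\rho).$$

With probability $1-O(N^2s^{-2\kappa-1})=1-o(1)$, no two words share their index $j_t$ in more than $2\kappa$ positions. On this event, every nonempty set of at most $J$ links contains a link with an index shared by none of the others at that position. The $\chi_\ell$ are then $J$-wise independent for uniform $\rho$, as in tabulation hashing [23].

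**Step 2: the dataset.** Let $k=2^{rs}$ and $p=2k$. There is one *test variable* for each $\rho$. For each vertex $v$ and sign $x_v$, there are $k/(2N)$ identical *vertex variables*. For such a variable $i$, let $w^d(i)$ be the word $w(\ell(v,d))$ with its first sign multiplied by $o(v,d)x_v$.

Every variable is a tuple of binary components. Each component is generated from its own independent seed, and the rows list all combinations of seeds. MI therefore adds over components. There are three kinds.

1. For each slot $d$ and each $\sigma\in\{\pm1\}^r$ with $\prod_t\sigma_t=1$, the seed $(t,j,u)$ is uniform in $\{1,\dots,r\}\times\{1,\dots,s\}\times\{\pm1\}$. Test variable $\rho$ shows $u\rho_{t,j}$. Vertex variable $i$ shows the indicator of $(j,u\sigma_t)=w^d_t(i)$.
2. For each $d$ and each nonempty $T\subseteq\{1,\dots,r\}$, vertex variable $i$ shows the member indexed by the subword $w_T^d(i)$ of a pairwise independent family of fair bits. Parities of a random binary vector provide this family. Test variables are constant.
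3. One biased bit, of entropy $h_1$, is shown by all vertex variables, with test variables constant. Another, of entropy $h_2$, is shown by all test variables, with vertex variables constant. Both biases are multiples of $1/N$, chosen below.

The number of categories depends only on $\delta$, and $n=N^{O(1)}$.

**Step 3: the couplings.** Two fair signs with correlation $\lambda$ have MI

$$\psi(\lambda)=\log2-H_2\Big(\frac{1+\lambda}2\Big)=\sum_{a\ge1}\frac{\lambda^{2a}}{2a(2a-1)}, \tag{6}$$

where $H_2$ is the binary entropy. Put $\omega=1/(2s)$.

*Two vertex variables.* In a component of the first kind, their MI depends only on the number of positions where their words agree. It is at most $H_2(\omega)=o(1)$. By Möbius inversion, it is a linear combination of the indicators of agreement on subsets $T$, with coefficients $o(1)$. The coefficient for $T=\emptyset$ is an MI value and is nonnegative. The second kind adds $\log2$ for every nonempty $T$. Thus, for large $N$,

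$$M_{ii'}=h_1+\sum_d\sum_T\Gamma_T\,\mathbf 1[w_T^d(i)=w_T^d(i')],\qquad0\le\Gamma_T=O(1),\quad\Gamma_\emptyset=o(1). \tag{7}$$

*Two test variables.* Write $\rho_U$ for the product of the entries of $\rho$ in a set $U$. Then

$$M_{\rho\rho'}=h_2+D2^{r-1}\psi\Big(\frac{\langle\rho,\rho'\rangle}{rs}\Big)=h_2+D2^{r-1}\sum_U\mu_U\,\rho_U\rho'_U. \tag{8}$$

By (6), the Fourier coefficients satisfy $\mu_U\ge0$, $\sum_U\mu_U=\log2$ and $\mu_\emptyset\le(\log2)/(rs)$.

Both $D\sum_T\Gamma_T\omega^{|T|}$ and $D2^{r-1}\mu_\emptyset$ are $o(1)$, and $1/2<\log2$. We can therefore choose the two biases so that

$$h_1+D\sum_T\Gamma_T\omega^{|T|}=\tfrac12+O(1/N),\qquad h_2+D2^{r-1}\mu_\emptyset=\tfrac12+O(1/N). \tag{9}$$

*A vertex variable and a test variable.* Consider a component of the first kind, and let $(j_t,u_t)$ be the letters of $w^d(i)$. The indicator equals one with probability $\omega$. Given this event, the test sign has mean $\lambda=r^{-1}\sum_t\sigma_tu_t\rho_{t,j_t}$. The test sign is fair overall, so the MI is

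$$F(\lambda)=\omega\psi(\lambda)+(1-\omega)\,\psi\Big(\frac{\omega\lambda}{1-\omega}\Big).$$

View $F(r^{-1}\sum_t\sigma_t)$ as a function on $\{\pm1\}^r$. Let $F_0$ be its mean and $F_1$ its coefficient of $\prod_t\sigma_t$. We have $F_0\le H_2(\omega)=o(1)$. All Taylor coefficients of $F$ are nonnegative, as are all Fourier coefficients of powers of $\sum_t\sigma_t$. Since $r$ is even, the term of degree $r$ alone gives

$$F_1\ge\frac{\omega}{r(r-1)}\cdot\frac{r!}{r^r}=\Omega(1/s).$$

Summing over the $\sigma$ with product one cancels every Fourier term except these two. For a vertex variable $i$ of type $(v,x_v)$, we obtain

$$M_{i\rho}=a_0+a_1x_v\sum_do(v,d)\chi_{\ell(v,d)}(\rho), \tag{10}$$

where $a_0=D2^{r-1}F_0=o(1)$ and $a_1=2^{r-1}F_1=\Omega(1/s)$.

**Step 4: a lower bound for every subset.** For $|S|=k$, put $Q(S)=k^{-2}\sum_{i,j\in S}M_{ij}=2e(S)+O(1/k)$. Suppose $S$ has $\theta k$ vertex variables, and let $y(\rho)$ indicate its test variables.

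By Cauchy–Schwarz, at least $(\theta k)^2\omega^{|T|}$ ordered pairs of selected vertex variables agree on $T$ in slot $d$. By (7) and (9), vertex pairs contribute at least $\theta^2/2-O(1/N)$ to $Q$. By (8) and (9), test pairs contribute

$$\frac{(1-\theta)^2}2+D2^{r-1}\sum_{U\ne\emptyset}\mu_U\,\hat y(U)^2+O(1/N), \tag{11}$$

where $\hat y(U)=\mathbb E_\rho[y\rho_U]$.

Let $\bar x_v\in[-1,1]$ be the selected fraction of the copies of $(v,+1)$ minus that of $(v,-1)$. By (10), mixed pairs contribute

$$2\theta(1-\theta)a_0+\frac{a_1}N\,\mathbb E_\rho[yL_{\bar x}]. \tag{12}$$

Since $L_{\bar x}$ has mean zero, $\mathbb E[yL_{\bar x}]\ge-\frac12\mathbb E|L_{\bar x}|$. The convex function $x\mapsto\mathbb E|L_x|$ attains its maximum at a sign vector. Also, $(\theta^2+(1-\theta)^2)/2+2\theta(1-\theta)a_0$ is minimized at $\theta=1/2$, where it equals $Q_0=1/4+a_0/2$. Hence

$$Q(S)\ge Q_0-\frac{a_1}{2N}\max_{x\in\{\pm1\}^N}\mathbb E|L_x|-O(1/N). \tag{13}$$

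**Step 5: a subset in the satisfiable case.** Fix a sign vector $x$ with cut at least $C_0$, independently of the words. Select all copies of each $(v,x_v)$. Select the tests with $L_x(\rho)<0$, and also those with $L_x(\rho)=0$ and $\prod_t\rho_{t,1}=-1$. Negating any row of $\rho$ exchanges selected and unselected tests. Therefore $|S|=k$, $\theta=1/2$ and $\mathbb E[yL_x]=-\frac12\mathbb E|L_x|$.

The same symmetry shows that, for $U\neq\emptyset$, the coefficient $\hat y(U)$ vanishes unless $U$ meets every row in an odd number of entries. As $s$ is even, such a set has at least $s^r$ images under permutations within rows. All of them have the same weight $\mu_U$, so $\mu_U\le s^{-r}\log2\le1/N$. By Parseval's identity, (11) equals $1/8+O(1/N)$.

For each $d$, all but at most $2N$ ordered pairs of vertices have different links in slot $d$. For these pairs the words are independent and uniform, so they agree on $T$ with probability $\omega^{|T|}$. The excess of the vertex contribution over its Cauchy–Schwarz bound is thus nonnegative and has expectation $O(1/N)$. By Markov's inequality, it is $O(1/N)$ with probability at least $0.99$. On this event,

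$$Q(S)\le Q_0-\frac{a_1}{2N}\mathbb E|L_x|+O(1/N). \tag{14}$$

**Step 6: the gap.** Apply Lemma 2 to (13) and (14). The satisfiable and unsatisfiable cases are separated by at least

$$\frac{a_1\zeta}{2N}\Big[\Big(\sqrt{\tfrac2\pi}-\tfrac{\gamma_0}{10}\Big)-(1-\gamma_0)\Big(\sqrt{\tfrac2\pi}+\tfrac{\gamma_0}{10}\Big)\Big]-O(1/N)=\Omega\Big(\frac1{s\sqrt N}\Big).$$

The separating thresholds can be computed to this precision in polynomial time. An algorithm with $\varepsilon$ equal to a small constant times $1/(s\sqrt N)$ therefore decides satisfiability with bounded error.

The dataset is written in time $2^{O(s)}$, and $\log(np)=O(s)$. A running time of $(np)^{O(\varepsilon^{-2+\delta})}$ would give total time

$$2^{O(s^3N^{1-\delta/2})}=2^{O(N^{1-\delta/4})}=2^{O(N_c^{1-\delta/5})},$$

contradicting the Hypothesis. The reduction is classical, so it applies equally to quantum solvers. ∎

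*Binary variables (proof of Theorem 3b).* Finding a clique with one vertex in each of $t$ given classes is W[1]-hard with parameter $t$ [24]. Create a variable for each vertex and each edge between different classes. These variables form $k=t+\binom t2$ classes.

For each incident pair of a vertex class and an edge class, create two regions, giving $R=2t(t-1)$ regions in total. A row consists of a uniform region and a seed for a pairwise independent family of fair signs. In the first region of a pair, both classes show one common sign. In the second, vertex $v$ shows a sign $\xi_v$, and an edge whose endpoint in that vertex class is $u$ shows $-\xi_u$. Every variable outside the two classes shows a sign of its own. The dataset has polynomial size.

Variables in the same class have correlation at least $1/R$. A vertex and an edge in incident classes have correlation zero if the vertex is an endpoint of the edge, and $1/R$ otherwise. All other correlations vanish. A set of size $k$ therefore has zero energy exactly when it describes a clique. By (6), any other set has energy at least $1/(2R^2)$. Accuracy $\varepsilon=1/(4R^2k^2)$, which depends only on $t$, decides the clique problem. ∎

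**Discussion**

Choi et al. [1] supported QA-based selection by comparing it with linear regression on one dataset. Theorem 1 gives a guarantee for their objective on every categorical dataset. At fixed accuracy and alphabet size, it also shows that an annealer can offer at most a polynomial speedup for this objective.

The closest algorithmic work is that of Alon, Lee and Shraibman [10], from whom we take the reduction of quadratic optimization to a cover. Our contribution is Lemma 1, which removes the factor $\log p$ from the exponent for MI couplings. Its bound is also independent of the number of respondents and of the smallest category frequency.

The final output of the method in [1] is a ranking. Proposition 1 shows that exact subset optimization does not ensure a good ranking, because ground states for different sizes can be chosen inconsistently. Theorem 2 optimizes the ranking itself and controls all its prefixes, including the top 10 to top 50 lists evaluated in [1].

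Golowich [25] studied the inverse-square dependence on accuracy for free games with unrestricted payoffs. Lemma 1 shows that MI couplings over a fixed alphabet are much more restricted than general matrices. Nevertheless, Theorem 3 shows that they require the power $\varepsilon^{-2}$, up to an arbitrarily small loss.

**Conclusion**

In this study, we proved that the MI Hamiltonian used in QA-based feature selection has a classical polynomial-time approximation scheme. We extended the scheme to complete rankings, and we proved a conditional lower bound that nearly matches the power of $1/\varepsilon$ for subset selection.

The study has several limitations. First, the running times are asymptotic and do not provide a practical solver for the 161 variables of [1]. Second, the error is additive and concerns the selection criterion rather than predictive accuracy. The relevance terms contribute at constant order for mRMR and JMI, but only $O(\Lambda/k)$ to $e(S)$ in the scaling of [1], where resolving them requires a correspondingly smaller $\varepsilon$. Third, the alphabet in Theorem 3(a) grows as $\delta$ decreases, so the exact exponent for binary data remains open, as does the best exponent for rankings. Finally, we did not analyze the survey data and make no claim about the factors related to depression.

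**References**

1. Choi, J. *et al.* Investigation of factors regarding the effects of COVID-19 pandemic on college students' depression by quantum annealer. Preprint at arXiv (2023).
2. Peng, H., Long, F., & Ding, C. Feature selection based on mutual information: criteria of max-dependency, max-relevance, and min-redundancy. *IEEE TPAMI.* **27**, 1226-1238 (2005).
3. Brown, G., Pocock, A., Zhao, M.-J., & Luján, M. Conditional likelihood maximisation: a unifying framework for information theoretic feature selection. *JMLR.* **13**, 27-66 (2012).
4. Nguyen, X. V., Chan, J., Romano, S., & Bailey, J. Effective global approaches for mutual information based feature selection. *Proceedings of KDD* (2014).
5. Mücke, S. *et al.* Feature selection on quantum computers. *Quantum Machine Intelligence.* **5**, 11 (2023).
6. Ferrari Dacrema, M. *et al.* Towards feature selection for ranking and classification exploiting quantum annealers. *Proceedings of SIGIR.* 2814-2824 (2022).
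7. Naghibi, T., Hoffmann, S., & Pfister, B. A semidefinite programming based search strategy for feature selection with mutual information measure. arXiv:1409.7384 (2014).
8. Venkateswara, H. *et al.* Efficient approximate solutions to mutual information based global feature selection. arXiv:1706.07535 (2017).
9. He, T., Luo, J., & Zhao, J. Optimal data reduction under information-theoretic criteria. arXiv:2508.16123 (2025).
10. Alon, N., Lee, T., & Shraibman, A. The cover number of a matrix and its algorithmic applications. *Proceedings of APPROX/RANDOM* (2014).
11. Barman, S. Approximating Nash equilibria and dense subgraphs via an approximate version of Carathéodory's theorem. arXiv:1406.2296 (2014).
12. Bernasconi, M., Castiglioni, M., Celli, A., & Farina, G. A unifying framework for quasi-polynomial optimization of fixed-degree polynomials. arXiv:2607.25693 (2026).
13. Braverman, M., Ko, Y. K., Rubinstein, A., & Weinstein, O. ETH hardness for densest-k-subgraph with perfect completeness. *Proceedings of SODA* (2017).
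14. Alon, N., Lee, T., Shraibman, A., & Vempala, S. The approximate rank of a matrix and its algorithmic applications. *Proceedings of STOC* (2013).
15. Jakobsen, S. K. Mutual information matrices are not always positive semi-definite. arXiv:1307.6673 (2013).
16. MIT Hardness Group *et al.* ETH is dead, long live SH. arXiv:2611.02650 (2026).
17. Zhang, Z. Entropy estimation in Turing's perspective. *Neural Computation.* **24**, 1368-1389 (2012).
18. Boucheron, S., Lugosi, G., & Massart, P. *Concentration Inequalities.* (Oxford University Press, 2013).
19. Ageev, A. A., & Sviridenko, M. I. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. *Journal of Combinatorial Optimization.* **8**, 307-328 (2004).
20. Hochbaum, D. S., & Maass, W. Approximation schemes for covering and packing problems in image processing and VLSI. *Journal of the ACM.* **32**, 130-136 (1985).
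21. Dinur, I. The PCP theorem by gap amplification. *Journal of the ACM.* **54**, 12 (2007).
22. Papadimitriou, C. H., & Yannakakis, M. Optimization, approximation, and complexity classes. *Journal of Computer and System Sciences.* **43**, 425-440 (1991).
23. Siegel, A. On universal classes of extremely random constant-time hash functions. *SIAM Journal on Computing.* **33**, 505-543 (2004).
24. Fellows, M. R., Hermelin, D., Rosamond, F., & Vialette, S. On the parameterized complexity of multiple-interval graph problems. *Theoretical Computer Science.* **410**, 53-61 (2009).
25. Golowich, N. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136 (2026).
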